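\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}

\title[Schur rigidity and normal bundles]{Schur rigidity of smooth Schubert varieties via sections of the normal bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14M15; Secondary 14C25, 32G10}
\keywords{Schubert varieties, Schur rigidity, normal bundles, $\C^*$-actions}

\begin{document}

\begin{abstract}
Let $S_0$ be a non-linear smooth Schubert variety in a rational homogeneous manifold $S=G/P$ of Picard number one. Hong and Mok proved that $(S,S_0)$ is Schur rigid: every effective cycle homologous to a multiple of $S_0$ is a sum of translates of $S_0$. We give a short proof. A degeneration argument shows that Schur rigidity holds as soon as every section of the normal bundle of $S_0$ comes from the Lie algebra of $G$ and no nonzero section vanishes on a divisor. Both properties are then checked on the known list of smooth Schubert varieties, mainly by Bott's theorem. Varieties of minimal rational tangents are not used, and homological rigidity is proved along the way.
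\end{abstract}

\maketitle

\section{Introduction}

Let $S=G/P$ be a complex rational homogeneous manifold of Picard number one, embedded in a projective space by the ample generator $\cO(1)$ of its Picard group. We take for $G$ the simply connected cover of the identity component of the automorphism group of $S$. Thus the types $(B_\ell,\alpha_\ell)$, $(C_\ell,\alpha_1)$ and $(G_2,\alpha_1)$ do not occur, these manifolds being presented by larger groups. A subvariety of $S$ is \emph{linear} if it is a linear subspace of the ambient projective space.

For a Schubert variety $S_0\subset S$, the pair $(S,S_0)$ is called \emph{Schur rigid} if, for every $r\ge1$, each effective cycle of homology class $r[S_0]$ has the form $g_1S_0+\dots+g_rS_0$ with $g_i\in G$. The same property for $r=1$ alone is called \emph{homological rigidity}. The purpose of this article is to give a simple proof of the following result.

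\begin{theorem}[Hong--Mok \cite{HM20}]\label{main}
If $S$ is a rational homogeneous manifold of Picard number one, then $(S,S_0)$ is Schur rigid for every non-linear smooth Schubert variety $S_0\subset S$.
\end{theorem}

In compact Hermitian symmetric spaces, Schur rigidity was studied through differential systems by Walters \cite{Wa} and Bryant \cite{Bry}, and then through Lie algebra cohomology by Hong \cite{Ho07} and Robles--The \cite{RT}. For general $S$, the homological rigidity of the pairs in Theorem \ref{main} is due to Hong--Mok \cite{HM13} and Hong--Kwon \cite{HK}, who used the theory of varieties of minimal rational tangents. Ding--Li \cite{DL} have recently obtained extensions to higher Picard number.

The proof of Theorem \ref{main} in \cite{HM20} has three parts. A refined transversality theorem produces a degeneration of a given subvariety to a sum of \emph{distinct} translates of $S_0$. Distinct translates are shown to meet in codimension at least two. Finally, lines in the smooth locus of the limit are deformed, and the recognition results of \cite{HM13} and \cite{HK} are applied to the nearby fibers.

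We replace these steps by two linear conditions on the normal bundle $N$ of $S_0$ in $S$. The Lie algebra $\fg$ of $G$ acts on $S$ by vector fields, and so maps to $H^0(S_0,N)$. The conditions are:
\begin{enumerate}
\item[(A)] the map $\fg\to H^0(S_0,N)$ is surjective;
\item[(B)] no nonzero section of $N$ vanishes on a divisor of $S_0$.
\end{enumerate}
They imply Schur rigidity for the following reason. Let $Z$ be irreducible of class $r[S_0]$ and in general position. A $\C^*$-action collapses $Z$ onto $S_0$ in $r$ sheets, and the leading terms of the sheets are $r$ sections of $N$. By (B) and the irreducibility of $Z$ these sections coincide. By (A) their common value can be cancelled by translating $Z$, after which the collapse takes place to a higher order. A finite order is always a weight of $\C^*$ on $\fg$, so after finitely many translations we reach $Z=S_0$.

The degeneration, and its description by graphs at the points where $Z$ meets the opposite Schubert cell, are adapted from Section 3 of \cite{HM20}. Condition (B) is an infinitesimal version of the codimension-two condition of that paper. Separating the sheets of a limit by normalization is the idea behind the branchvarieties of Alexeev and Knutson (\cite{AK}, \cite{Kn}), and connectedness in codimension one of limits in flag varieties appears in the work of Brion \cite{Br01}. Ding and Li also report in \cite{DL} that Hong has a cohomological proof of homological rigidity for Schubert varieties associated to subdiagrams.

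Section 2 fixes notation. Section 3 proves that (A) and (B) imply Schur rigidity, and Section 4 verifies them. Apart from standard theorems (Kleiman, Bertini, Zariski, Borel--Weil--Bott), our only input is the list of smooth Schubert varieties. This list is an input to \cite{HM20} as well, and Richmond--Slofstra \cite{RS} derived it by methods unrelated to rigidity. No earlier rigidity theorem is used.

\section{Preliminaries}

For standard facts on Schubert varieties see \cite{Br05}. Simple roots are numbered as in \cite{Bou}.

\subsection{Parabolic subgroups and homogeneous bundles}

Fix a maximal torus and a Borel subgroup $T\subset B\subset P$. Let $B^-$ be the opposite Borel subgroup and $\Phi=\{\alpha_1,\dots,\alpha_\ell\}$ the set of simple roots, with simple reflections $s_i$ and fundamental weights $\varpi_i$. We write $\beta=\sum n_i(\beta)\alpha_i$. A subset $J\subset\Phi$ determines a parabolic subgroup $P_J\supset B$, with Lie algebra $\fp_J$, whose Levi factor $L_J$ has simple roots $J$. A weight $\nu$ is \emph{$J$-dominant} if $\langle\nu,\alpha^\vee\rangle\ge0$ for all $\alpha\in J$.

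We have $P=P_{\Phi-\{\alpha_k\}}$ for some $k$. Let $\fp$ be its Lie algebra and $x_0\in S$ the base point. The fiber of $\cO(-1)$ at $x_0$ has weight $\varpi_k$. If $J$ is connected and contains $\alpha_k$, then $S_J=L_Jx_0=P_Jx_0$ is the \emph{homogeneous submanifold associated to} $J$. Applying Bott's theorem to the composition factors of an equivariant bundle gives the following.

\begin{proposition}[\cite{Bott}]\label{bott}
Let $\mathcal E$ be an $L_J$-equivariant vector bundle on $S_J$.
\begin{enumerate}
\item If $H^0(S_J,\mathcal E)\ne0$, then $\mathcal E_{x_0}$ has a weight $-\nu$ such that $\nu$ is $J$-dominant.
\item If $H^1(S_J,\mathcal E)\ne0$, then $\mathcal E_{x_0}$ has a weight $-\nu$ such that $s_k\nu-\alpha_k$ is $J$-dominant. In particular $\langle\nu,\alpha_k^\vee\rangle\le-2$.
\end{enumerate}
\end{proposition}

\subsection{Schubert varieties}\label{schubert}

For $w$ in the Weyl group put $x_w=wx_0$ and $S(w)=\overline{Bx_w}$. The classes of the Schubert varieties $S(w)$ form a basis of the homology of $S$, dual to the basis given by the closures of the cells $B^-x_w$. Let $Z$ be a subvariety with $\dim Z=\dim S(w)$. By Kleiman's theorem \cite{Kl}, a general translate of $Z$ meets $B^-x_w$ transversely at smooth points, and the number of these points is the coefficient of $[S(w)]$ in $[Z]$. In particular all such coefficients are nonnegative. So if an effective cycle has class $r[S(w)]$, each of its components has class a positive multiple of $[S(w)]$.

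A smooth Schubert variety $S_0$ of positive dimension has exactly one cell of dimension one, and the closure of this cell is a line. Hence $\cO(1)$ generates its Picard group, and (B) follows from $H^0(S_0,N(-1))=0$.

\subsection{$\C^*$-actions}\label{action}

Let $\C^*$ act on $S$ and on $\fg$ through a cocharacter of $T$ which pairs negatively with every positive root. An element of $\fg$ of positive weight then lies in the Lie algebra of $B^-$.

Let $S_0=S(w)$ have dimension $d$. Root subgroups give coordinates $(x,y)\in\C^d\times\C^{\dim S-d}$ on the open set $\Omega=wB^-x_0$, centered at $x_w$, such that
\[
S_0\cap\Omega=Bx_w=\{y=0\},\qquad B^-x_w=\{x=0\},\qquad t.(x,y)=(t^{-a}x,\,t^{b}y).
\]
Here $t^a$ and $t^b$ denote diagonal matrices whose diagonal entries are positive powers of $t$. A section of $N$ over $Bx_w$ is a map $\sigma:\C^d\to\C^{\dim S-d}$, and $\C^*$ acts on sections by $(t.\sigma)(x)=t^b\sigma(t^ax)$.

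\section{Degeneration with respect to a $\C^*$-action}

Throughout this section $S_0=S(w)$ is smooth of dimension $d\ge1$, and $Z\subset S$ is an irreducible subvariety of class $r[S_0]$. We call $Z$ \emph{adapted} if $Z\cap B^-x_w$ consists of $r$ smooth points of $Z$ at which the intersection is transverse. A general translate of $Z$ is adapted, and translation by $B^-$ preserves this property.

Let $Z$ be adapted. Near the $r$ points it consists of disjoint graphs $y=f_i(x)$ over a small ball $\Delta\subset\C^d$ centered at $0$. The maps
\[
F_i(t,x)=t^bf_i(t^ax),\qquad i=1,\dots,r,
\]
are holomorphic on the neighborhood $\mathcal U=\{(t,x):t^ax\in\Delta\}$ of $\{0\}\times\C^d$, and they vanish for $t=0$. For $t\ne0$ the graphs $y=F_i(t,x)$ are disjoint and lie in $t.Z$.

Let $\cZ\subset\C\times S$ be the closure of $\{(t,t.z):t\ne0,\ z\in Z\}$. Let $\widetilde\cZ$ be its normalization, $p:\widetilde\cZ\to S$ the projection, and $D\subset\widetilde\cZ$ the divisor of the function $t$. The graph of $F_i$ is a manifold of dimension $d+1$ contained in $\cZ$, so at each of its points it is a smooth local branch of $\cZ$. It therefore lifts to an open embedding $\phi_i:\mathcal U\to\widetilde\cZ$. The images of the $\phi_i$ are disjoint, because they are open and are disjoint where $t\ne0$. Put $C_i=\phi_i(\{0\}\times\C^d)$.

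\begin{lemma}\label{sheets}
The irreducible components of $D$ are the closures $D_1,\dots,D_r$ of $C_1,\dots,C_r$, and $p$ maps each $D_i$ isomorphically onto $S_0$. In particular, the graphs of the $F_i$ are the only local branches of $\cZ$ at $(0,x_w)$.
\end{lemma}

\begin{proof}
The set $C_i$ is open in $D$, and it is the image of a section of $p|_D$ over $Bx_w$. It is thus a connected component of the algebraic set $D\cap p^{-1}(Bx_w)$, and $D_i$ is an irreducible component of $D$. The map $D_i\to S_0$ is finite and birational, hence an isomorphism. With respect to $p^*\cO(1)$, which is ample on $D$, the degree of $D$ equals that of a general fiber of $\widetilde\cZ\to\C$, namely $\deg Z=r\deg S_0$. So $D$ has no further component.
\end{proof}

Define the \emph{order} $q(Z)\in\{1,2,\dots,\infty\}$ to be the supremum of the integers $q$ such that $t^q$ divides $F_1,\dots,F_r$. If $q(Z)=\infty$, then all $f_i$ vanish and $Z=S_0$. If $q=q(Z)$ is finite, we write
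\[
F_i(t,x)=t^q\sigma_i(x)+O(t^{q+1}).
\]
The $\sigma_i$ are sections of $N$ over $Bx_w$, not all zero. The identity $F_i(st,x)=s^bF_i(t,s^ax)$ gives $s.\sigma_i=s^q\sigma_i$ for $s\in\C^*$. Thus each $\sigma_i$ has weight $q$.

\begin{lemma}\label{leading}
Assume {\rm(B)}, and let $Z$ be adapted of finite order $q$. Then $\sigma_1,\dots,\sigma_r$ are all the restriction of one nonzero section $\sigma\in H^0(S_0,N)$.
\end{lemma}

\begin{proof}
Let $h$ be a section of the ideal sheaf $\mathcal I$ of $S_0$ over a Zariski open set $U\subset S$. The function $p^*h/t^q$ on $p^{-1}(U)$ is regular off $D$. It is also regular along each $C_i$, since
\[
h(x,F_i(t,x))=t^q\,dh_{(x,0)}(\sigma_i(x))+O(t^{q+1}).
\]
By Lemma \ref{sheets} it is regular in codimension one, hence everywhere by normality. Restricting it to $D_i\simeq S_0$ defines a homomorphism $\mathcal I\to\cO_{S_0}$, that is, a global section of $N$. By the formula this section extends $\sigma_i$, and we give it the same name. All $r$ sections are obtained by restricting the same functions, so
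\begin{equation}\label{agree}
\sigma_i=\sigma_j\quad\text{at every point of } p(D_i\cap D_j).
\end{equation}

Let $\Lambda$ be a general linear subspace of codimension $d-1$ in the ambient projective space, and put $\Sigma=p^{-1}(\Lambda)$. We use Bertini's theorem in the following form \cite[Theorem 3.3.1]{La}: for a morphism from an irreducible variety to a projective space with image of dimension at least $d$, the preimage of a general such $\Lambda$ is irreducible. This applies to $\widetilde\cZ$ and to its fibers over $t\ne0$, which are copies of the normalization of $Z$. Hence $\Sigma$ is an irreducible surface, and the proper map $\Sigma\to\C$ has irreducible general fiber. By Zariski's connectedness theorem its fiber over $0$ is connected.

This fiber is the union of the nonempty curves $\Sigma\cap D_i$. If $\sigma_i\ne\sigma_j$, then the zero set of $\sigma_i-\sigma_j$ has codimension at least two in $S_0$ by (B), so it misses $\Lambda$. By \eqref{agree} the curves $\Sigma\cap D_i$ and $\Sigma\cap D_j$ are then disjoint. Connectedness therefore forces $\sigma_1=\dots=\sigma_r$.
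\end{proof}

\begin{theorem}\label{criterion}
If a smooth Schubert variety $S_0\subset S$ of positive dimension satisfies {\rm(A)} and {\rm(B)}, then $(S,S_0)$ is Schur rigid.
\end{theorem}

\begin{proof}
By Section \ref{schubert} it suffices to prove that an adapted irreducible $Z$ of class $r[S_0]$ is a translate of $S_0$. Suppose that $q=q(Z)$ is finite. The section $\sigma$ of Lemma \ref{leading} has weight $q$, and the surjection in (A) is $\C^*$-equivariant. So $\sigma$ is induced by a nonzero $\xi\in\fg$ of weight $q$. In particular, a finite order is always one of the weights of $\fg$.

Since $q>0$, we have $\exp(-\xi)\in B^-$, and $Z'=\exp(-\xi)Z$ is adapted. We claim that $q(Z')>q$. Indeed $t.Z'=\exp(-t^q\xi)(t.Z)$. Hence the automorphism $(t,z)\mapsto(t,\exp(-t^q\xi)z)$ of $\C\times S$ carries $\cZ$ onto the family $\cZ'$ attached to $Z'$. It fixes $(0,x_w)$, so it carries the $r$ branches of $\cZ$ at that point onto those of $\cZ'$. The $y$-component of the vector field $\xi$ at $(x,0)$ is $\sigma(x)$. Therefore
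\begin{align*}
\exp(-t^q\xi)\bigl(x,F_i(t,x)\bigr)&=\bigl(x+O(t^q),\ F_i(t,x)-t^q\sigma(x)+O(t^{2q})\bigr)\\
&=\bigl(x+O(t^q),\ O(t^{q+1})\bigr).
\end{align*}
Thus $y$ is divisible by $t^{q+1}$ on every branch of $\cZ'$ at $(0,x_w)$, which proves the claim.

As $\fg$ has only finitely many weights, repeating this step leads to an adapted translate of $Z$ of infinite order. That translate is $S_0$.
\end{proof}

\section{Rigidity}

We now verify (A) and (B) for non-linear smooth Schubert varieties. For a symplectic vector space $(E,\omega)$, let $IG(m,E)$ denote the variety of isotropic $m$-dimensional subspaces of $E$. It is of type $(C_n,\alpha_m)$, where $\dim E=2n$. The following classification is \cite[Theorem 3.8]{RS} with the linear cases omitted. For its geometric form see \cite[Proposition 3.7]{HM13} and \cite[Theorem 1.3]{HK}.

\begin{proposition}\label{list}
A non-linear smooth Schubert variety $S_0=S(w)$ of $S$ is of one of the following kinds.
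\begin{enumerate}
\item $S_0=S_J$ for a connected subset $J\subset\Phi$ containing $\alpha_k$.
\item $S_0$ is the odd symplectic Grassmannian $\{V\in IG(m,E):V\subset e^\perp\}$ in a homogeneous submanifold $S_J=IG(m,E)$, where $0\ne e\in E$ and $2\le m<n$. Here either $G$ is of type $C_\ell$, or $S=(F_4,\alpha_3)$, $J=\{\alpha_2,\alpha_3,\alpha_4\}$ and $(n,m)=(3,2)$.
\item $S=(F_4,\alpha_3)$ and $w=s_2s_3s_1s_2s_1s_3s_2s_4s_3$. This is the nine-dimensional horospherical variety $(B_3,\alpha_2,\alpha_3)$.
\end{enumerate}
\end{proposition}

In each case we use the normal bundle $N_J$ of a homogeneous submanifold $S_J\subset S$. Since $\fg$ generates the tangent bundle of $S$ and $P_J$ preserves $S_J$, there is an equivariant exact sequence
\begin{equation}\label{kernel}
0\longrightarrow K\longrightarrow(\fg/\fp_J)\otimes\cO_{S_J}\longrightarrow N_J\longrightarrow0 .
\end{equation}
The fiber $K_{x_0}$ is $(\fp+\fp_J)/\fp_J$. Its weights are the $-\delta$ such that
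\begin{equation}\label{delta}
\delta\text{ is a positive root},\qquad n_k(\delta)=0,\qquad \operatorname{supp}\delta\not\subset J .
\end{equation}

\subsection{Homogeneous submanifolds}

Note that $S_J$ is linear when the marked diagram $(J,\alpha_k)$ is isomorphic to $(A_j,\alpha_1)$ or $(C_j,\alpha_1)$.

\begin{proposition}\label{homogeneous}
A non-linear $S_J$ satisfies {\rm(A)} and {\rm(B)}.
\end{proposition}

\begin{proof}
By \eqref{kernel} it is enough to show that $H^1(S_J,K)=H^1(S_J,K(-1))=0$. For $\delta$ as in \eqref{delta} put $c=-\langle\delta,\alpha_k^\vee\rangle$, so that $s_k\delta=\delta+c\alpha_k$.

Suppose that $H^1(S_J,K)\ne0$. By Proposition \ref{bott} there is a $\delta$ such that $c\ge2$ and $\delta+(c-1)\alpha_k$ is $J$-dominant. Then $\alpha_k$ is shorter than $\delta$, so $G$ is of type $C_\ell$ or $F_4$ by our convention on $G$. The Dynkin diagram is a chain, and the support of $\delta$ lies on one side of $\alpha_k$. A neighbor of $\alpha_k$ on the other side pairs negatively with $\delta+(c-1)\alpha_k$, so it is not in $J$. Hence $J$ is a proper subdiagram which ends at the short root $\alpha_k$ and lies on the same side of it as $\operatorname{supp}\delta$. Such a marked diagram is isomorphic to $(A_j,\alpha_1)$ or $(C_j,\alpha_1)$, unless $S=(F_4,\alpha_3)$ and $J=\{\alpha_1,\alpha_2,\alpha_3\}$. The first two cases are linear. In the last, $\operatorname{supp}\delta\subset J$, contrary to \eqref{delta}.

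Suppose that $H^1(S_J,K(-1))\ne0$. We have $s_k(\delta-\varpi_k)-\alpha_k=s_k\delta-\varpi_k$. So for some $\delta$ the root $\beta=s_k\delta$ is $J$-dominant, and
\[
n_k(\beta)=\langle\beta,\alpha_k^\vee\rangle=c\ge1.
\]
Put $\beta_J=\sum_{\alpha_i\in J}n_i(\beta)\alpha_i$. Then $\langle\beta_J,\alpha^\vee\rangle\ge\langle\beta,\alpha^\vee\rangle$ for all $\alpha\in J$. One of these inequalities is strict, because the support of $\beta$ is connected, meets $J$, and is not contained in $J$. Let $\varpi_i^J\in\mathbb QJ$ be the fundamental weights of the root system spanned by $J$. We conclude that $\beta_J-c\varpi_k^J$ is a nonzero combination of the $\varpi^J_i$ with nonnegative coefficients. Since $J$ is connected, every $n_k(\varpi_i^J)$ is positive. Hence $c=n_k(\beta_J)>c\,n_k(\varpi_k^J)$. In other words, the diagonal entry at $\alpha_k$ of the inverse Cartan matrix of $J$ is less than $1$. By the tables of \cite{Bou} this happens only at the end nodes of type $A$. So $S_J$ is linear, a contradiction.
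\end{proof}

\subsection{Odd symplectic Grassmannians}

\begin{proposition}\label{odd}
The varieties in Proposition {\rm\ref{list}(2)} satisfy {\rm(A)} and {\rm(B)}.
\end{proposition}

\begin{proof}
Let $\cV$ be the tautological bundle of rank $m$ on $S_J=IG(m,E)$, so that $\cO(-1)=\det\cV$. The variety $S_0$ is the zero set of the section $\omega(e,\cdot)$ of $\cV^*$. This section is transverse to the zero section, because $E$ generates $\cV^*$ and $Sp(E)$ is transitive on $E-\{0\}$. We get an exact sequence
\begin{equation}\label{normal}
0\longrightarrow\cV^*|_{S_0}\longrightarrow N\longrightarrow N_J|_{S_0}\longrightarrow0 .
\end{equation}
We shall prove:
\begin{enumerate}
\item[(i)] $H^0(S_0,\cV^*)=(e^\perp)^*$ and $H^0(S_0,\cV^*(-1))=0$;
\item[(ii)] $H^1(S_0,K)=H^1(S_0,K(-1))=0$.
\end{enumerate}
These statements imply the proposition. Indeed, by (ii) and \eqref{kernel}, every section of $N_J|_{S_0}$ comes from $\fg$, and $N_J(-1)|_{S_0}$ has no nonzero section. An element $\xi\in\mathfrak{sp}(E)$ induces the section $-\omega(\xi e,\cdot)$ of $\cV^*|_{S_0}$, and $\xi e$ is an arbitrary vector of $E$. So by (i) every section of $\cV^*|_{S_0}$ comes from $\fg$. Now \eqref{normal} gives (A) and $H^0(S_0,N(-1))=0$.

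Let $Y\simeq IG(m,e^\perp/\C e)$ be the variety of isotropic $(m+1)$-dimensional subspaces $F$ containing $e$, with tautological bundle $\cF$ of rank $m+1$. Put
\[
\widetilde S_0=\{(V,F)\in S_0\times Y:V\subset F\}.
\]
The projection $\widetilde S_0\to S_0$ is birational, since $F=V+\C e$ when $e\notin V$. Pulling back a vector bundle therefore preserves $H^0$ and is injective on $H^1$, so we may compute on $\widetilde S_0$. The other projection $\pi:\widetilde S_0\to Y$ is a $\PP^m$-bundle. The line bundle $\cQ=\cF/\cV$ has degree one on its fibers, and
\[
\cV=\Omega^1_\pi\otimes\cQ,\qquad \cO(-1)=\det\cF\otimes\cQ^{-1}.
\]

\emph{Proof of} (i). We have $\pi_*\cV^*=\cF^*$, and $\cF$ is the sum of a trivial line bundle and the tautological bundle of $IG(m,e^\perp/\C e)$. So $H^0(Y,\cF^*)=(e^\perp)^*$ by the Borel--Weil theorem. On a fiber of $\pi$ the bundle $\cV^*(-1)$ is $T_{\PP^m}(-2)$, which has no nonzero section because $m\ge2$.

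\emph{Proof of} (ii) \emph{in type $C_\ell$.} The roots \eqref{delta} are the $\epsilon_i-\epsilon_j$ with $i\le\ell-n$ and $i<j\le k$. For fixed $i$, those with $j>\ell-n$ contribute a copy of $\cV$ to $K$, and the others contribute trivial summands. It thus suffices to treat $\cO$, $\cO(-1)$, $\cV$ and $\cV(-1)$. We have $H^1(\widetilde S_0,\cO)=H^1(Y,\cO)=0$. The bundles $\cO(-1)$ and $\cV$ have no cohomology on the fibers of $\pi$. Finally $\cV(-1)=\Omega^1_\pi\otimes\det\cF$, so
\[
H^1(\widetilde S_0,\cV(-1))=H^0(Y,\det\cF)=0,
\]
since $\det\cF^*$ is ample and $\dim Y>0$.

\emph{Proof of} (ii) \emph{in type $F_4$.} The roots \eqref{delta} are $\alpha_1$ and $\alpha_1+\alpha_2$. On the maximal torus of $Sp(E)$ write $\alpha_4=\epsilon_1-\epsilon_2$, $\alpha_3=\epsilon_2-\epsilon_3$ and $\alpha_2=2\epsilon_3$. Then $K_{x_0}$ is irreducible with weights $\epsilon_1+\epsilon_2\pm\epsilon_3$, so $K=\det\cV\otimes(\cV^\perp/\cV)$. As $\cF$ is Lagrangian, $\cV^\perp/\cF=\cQ^{-1}$, and on $\widetilde S_0$ we obtain
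\[
0\longrightarrow\det\cF\longrightarrow K\longrightarrow\det\cF\otimes\cQ^{-2}\longrightarrow0 .
\]
Here $Y$ is a three-dimensional quadric, and $H^1(\widetilde S_0,\det\cF)=H^1(Y,\cO_Y(-1))=0$. The other factor of $K$, and both factors of $K(-1)$, are line bundles of negative degree on the fibers $\PP^2$ of $\pi$. Such line bundles have no $H^1$ on $\widetilde S_0$.
\end{proof}

\subsection{The horospherical variety $(B_3,\alpha_2,\alpha_3)$}

\begin{proposition}\label{exceptional}
The variety in Proposition {\rm\ref{list}(3)} satisfies {\rm(A)} and {\rm(B)}.
\end{proposition}

\begin{proof}
Let $J=\{\alpha_1,\alpha_2,\alpha_3\}$. Since $-w\varpi_3=\varpi_2-3\varpi_4$ is $J$-dominant, $P_J$ preserves $S_0$. Hence $S_0$ contains $S_J=(B_3,\alpha_3)$, which is a six-dimensional quadric spanning a $\PP^7$. We shall prove:
\begin{enumerate}
\item[(i)] $\fg\to H^0(S_J,N|_{S_J})$ is surjective;
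\item[(ii)] a section of $N$ which vanishes on $S_J$ is zero.
\end{enumerate}
Together these give (A). Multiplying a section of $N(-1)$ by a linear form which vanishes on $S_J$ but not on $S_0$, we see that (ii) also gives $H^0(S_0,N(-1))=0$.

Let $M$ be the normal bundle of $S_J$ in $S_0$. Its fiber $M_{x_0}$ is a three-dimensional $(P\cap P_J)$-submodule of $\fg/(\fp+\fp_J)$. The root $\alpha_3+\alpha_4$ is the unique minimal root with $n_3>0$ and $n_4>0$. So $\fg_{-\alpha_3-\alpha_4}$ gives the only $B$-stable line of this quotient, and that line lies in $M_{x_0}$. Applying $\fg_{-\alpha_2}$ and then $\fg_{-\alpha_1}$, we find that the weights of $M_{x_0}$ are the negatives of
\[
\eta_3=\alpha_3+\alpha_4,\qquad\eta_2=\alpha_2+\alpha_3+\alpha_4,\qquad\eta_1=\alpha_1+\alpha_2+\alpha_3+\alpha_4 .
\]
Since $\langle\eta_i,\alpha_i^\vee\rangle=1$, no $-\eta_i$ is $J$-dominant. Proposition \ref{bott}(1) gives
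\begin{equation}\label{conormal}
H^0(S_J,M^*)=0 .
\end{equation}

\emph{Proof of} (i). Let $K'$ be the kernel of the surjection $(\fg/\fp_J)\otimes\cO_{S_J}\to N|_{S_J}$. It contains $K$ with quotient $M$, so its weights at $x_0$ are $-\alpha_4,-\eta_3,-\eta_2,-\eta_1$. These are short roots different from $\pm\alpha_3$, so their pairings with $\alpha_3^\vee$ lie in $\{0,\pm1\}$. By Proposition \ref{bott}(2), $H^1(S_J,K')=0$.

\emph{Proof of} (ii). Consider the one-parameter subgroup of $T$ which acts on $\fg_\alpha$ with weight $n_4(\alpha)$, and call its weights \emph{degrees}. It centralizes $L_J$, so it fixes $S_J$ pointwise. The space $\fg/\fp_J$ has degrees $-1$ and $-2$, while $M$ and $K'$ have degree $-1$. Thus $N|_{S_J}$ is the sum of a bundle of degree $-1$ and a \emph{trivial} bundle of degree $-2$.

If (ii) fails, there is a nonzero homogeneous section $\sigma$ of $N$ which vanishes along $S_J$, say to order $j\ge1$. Its degree is negative. Indeed, its first nonzero Taylor term at $x_w$ lies in $\operatorname{Sym}(T^*_{x_w}S_0)\otimes N_{x_w}$. Here $T_{x_w}S_0$ is a quotient of the Lie algebra of $B$ and has degrees $\ge0$, while $N_{x_w}$ is a quotient of $\fg/\fp_J$ and has degrees $<0$.

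The leading term of $\sigma$ along $S_J$ is a nonzero section of $\operatorname{Sym}^jM^*\otimes N|_{S_J}$, a bundle with degrees $j-1$ and $j-2$. So $j=1$, and the leading term takes values in the part of degree $-1$, which is a direct sum of copies of $M^*$. This contradicts \eqref{conormal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{list}, \ref{homogeneous}, \ref{odd} and \ref{exceptional}, every non-linear smooth Schubert variety $S_0\subset S$ satisfies (A) and (B). By Theorem \ref{criterion}, $(S,S_0)$ is Schur rigid.
\end{proof}

\end{document}
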